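# A complexity classification for query answering with guarded TGDs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conjunctive query answering under guarded TGDs is 2EXPTIME-complete. Amarilli and Benedikt lowered this to EXPTIME when the non-guard atoms have bounded arity, and to NP when these atoms come from a fixed signature and the rules export boundedly many variables. We show that only the body atoms that *miss an exported variable* need to be restricted. We also give two EXPTIME classes in which even these atoms have unbounded arity, and a PSPACE class that properly contains the linear TGDs. Our upper bounds allow several head atoms and some unguarded bodies.

With matching lower bounds, these results determine the complexity of every class of guarded TGDs that is closed under a natural notion of minor. The problem is complete for NP, PSPACE, EXPTIME or 2EXPTIME, according to an explicit criterion.

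## 1. Introduction

In *open-world query answering* (OWQA) we are given a finite instance $I$, a set $\Sigma$ of constraints, and a conjunctive query $Q$. We ask whether $Q$ is true in every extension of $I$ that satisfies $\Sigma$. Our constraints are *tuple-generating dependencies* (TGDs), which we also call rules. A variable of a rule is *exported* if the body shares it with the head, and the *width* of the rule is the number of such variables.

For *guarded* TGDs (GTGDs), where one body atom contains all body variables, OWQA is 2EXPTIME-complete [CGK13]. For *linear* TGDs, which have one body atom, it is PSPACE-complete [JK84].

Amarilli and Benedikt [AB26] explored the ground between these classes by restricting the *side signature*, that is, the relations used by body atoms other than the guard. They proved that OWQA is in EXPTIME if the side signature has bounded arity, and in NP if it is fixed and the width is bounded. They asked for larger PSPACE classes, and whether their bounds survive with constants and multi-headed rules. They also suggested looking at frontier-guarded rules.

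We strengthen both of their bounds and address these questions, using a different division of the body. Call a body atom *covering* if it contains all exported variables of its rule, and *partial* otherwise. A TGD is *anchored* if every body variable occurs in a covering atom. Guards are covering, so GTGDs are anchored. We measure a set of rules by four parameters, each of which is $0$ if there is nothing to measure:

- $p$, the largest number of distinct variables in a partial atom;
- $q$, the largest width of a rule that has a partial atom;
- $r$, the largest width of a non-linear rule;
- $w$, the largest width of any rule.

In the next three results, rules may be multi-headed, and they may contain constants except where stated.

**Result 1.** *Fix $k$. OWQA with anchored TGDs is in EXPTIME under each of the following conditions:*

- *(a) $p\le k$;*
- *(b) $r\le k$;*
- *(c) $q\le 2$, and no constant occurs in a rule head.*

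**Result 2.** *Fix $k$. OWQA with TGDs that have no partial atoms and satisfy $r\le k$ is in PSPACE.*

**Result 3.** *Fix $k$ and a finite signature $\mathcal S'$. Consider anchored TGDs with $w\le k$ whose partial atoms are over $\mathcal S'$. OWQA with these TGDs is in NP if no constant occurs in a rule head, and also if $\mathcal S'$ is unary.*

Results 1(a) and 3 contain the two main results of [AB26]. Unlike those results, they put no restriction on covering side atoms.

Our last result shows that no further improvement is possible from the shape of guarded rules alone. Informally, a class of GTGDs is *hereditary* if membership depends only on which variables occur in which body atoms and which are exported, and is preserved by deleting atoms and variables or exporting fewer variables (Definition 3.2). The parameters of a class are suprema in $\mathbb N\cup\{\infty\}$.

**Result 4.** *For every hereditary class of GTGDs, OWQA is:*

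- *NP-complete if $p=0$ and $w<\infty$;*
- *PSPACE-complete if $p=0$, $r<\infty$ and $w=\infty$;*
- *2EXPTIME-complete if $p=r=\infty$ and $q\ge3$;*
- *EXPTIME-complete in all other cases.*

In particular, the number $2$ in Result 1(c) cannot be replaced by $3$.

**Linearizing by asking queries.** Like [AB26], we use the linearization method of Gottlob, Manna and Pieris [GMP14], which replaces $\Sigma$ by linear rules over *types*. Two observations let us go further.

First, a type need only remember facts that a partial atom can match. If a rule exports a null, then its covering atoms match facts containing that null, and these facts are all produced at or below the point where the null was created.

Second, we need no inference calculus for derived rules. To find a new linear rule, we evaluate a body of $\Sigma$ as a query under the linear rules found so far.

For Results 1(b) and 1(c), a type may still hold exponentially many facts. We show that these facts are then determined by polynomially many others.

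**Paper structure.** Section 2 fixes notation. Section 3 discusses earlier work and reduces Results 1 and 3 to two technical statements, which are proved in Sections 4–7. Section 8 proves Result 2, Section 9 proves Result 4, and Section 10 concludes.

## 2. Preliminaries

**Data and queries.** Relations have positive arity. An *instance* is a set of facts over constants and nulls. A *CQ* is an existentially closed conjunction of atoms, possibly with constants. Homomorphisms fix constants.

**Integrity constraints.** A TGD has the form
$$\beta(\vec x,\vec z)\to\exists\vec y\ \eta(\vec x,\vec y),$$
where the body $\beta$ and the head $\eta$ are nonempty finite sets of atoms, and $\vec x$ lists the exported variables. It is *single-headed* if $|\eta|=1$, and *frontier-guarded* if it has a covering atom. Anchored TGDs are frontier-guarded, and TGDs without partial atoms are anchored.

**Entailment.** We write $I,\Sigma\models Q$ if $Q$ holds in every instance that contains $I$ and satisfies $\Sigma$. When we use this notation with facts that contain nulls, the nulls are treated as constants.

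All complexity is combined complexity. Throughout, $n$ is the size of the input $(I,\Sigma,Q)$, $D$ is the set of its constants, including all elements of $I$, and $K\subseteq D$ is the set of constants in rule heads. We write $\Sigma_0$ for the set of rules of $\Sigma$ without partial atoms. It includes the linear rules of $\Sigma$.

## 3. Result statements

**Earlier results.** Table 1 lists the closest known upper bounds together with ours.

| Restriction | Upper bound |
|---|---|
| Guarded | 2EXPTIME [CGK13] |
| Guarded, bounded arity | EXPTIME [CGK13] |
| Guarded, width one | EXPTIME [RTBM14] |
| Guarded, bounded side arity | EXPTIME [AB26] |
| **Anchored, with $p$ bounded, $r$ bounded, or $q\le2$** | **EXPTIME** (Result 1) |
| Linear | PSPACE [JK84] |
| **No partial atoms, $r$ bounded** | **PSPACE** (Result 2) |
| Guarded, fixed side signature, bounded width | NP [AB26] |
| **Anchored, fixed signature for partial atoms, bounded width** | **NP** (Result 3) |

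*Table 1. Upper bounds for constant-free rules. Those of this paper are in bold.*

The *multi-linear* TGDs of [CGL12], where every body atom is a guard, are examples of rules without partial atoms. Multi-headed GTGDs over a fixed signature are studied in [GMP20]. A PSPACE bound of a different kind, for instance queries in a stratified description logic, appears in [ABO26]. Like Section 8, it uses nested PSPACE oracles. Calling a reasoner for a simpler class inside a fixpoint computation is also the idea of [GMM23], where the fixpoint consists of ground facts.

**Example 3.1.** In the rule
$$G(\vec x,y,z)\wedge S(\vec x,y)\wedge U(z)\to\exists v\,T(\vec x,y,v),$$
the only partial atom is $U(z)$. Thus $p=1$, although any side signature must contain the arbitrarily wide relation $S$. The rule $R(x,y)\wedge R(x,z)\wedge S(y,z)\to U(x)$ is anchored but not guarded.

**Hereditary classes.** We now define the classes to which Result 4 applies.

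**Definition 3.2.** A TGD $\gamma'$ is a *minor* of a TGD $\gamma$ if there are injections from the body variables and the body atoms of $\gamma'$ to those of $\gamma$ such that:

- a variable occurs in an atom if and only if its image occurs in the image of that atom;
- exported variables are sent to exported variables.

A class $\mathcal C$ of single-headed constant-free GTGDs is *hereditary* if it contains every such GTGD that is a minor of one of its members. OWQA for $\mathcal C$ is the restriction of OWQA to inputs with $\Sigma\subseteq\mathcal C$.

Examples are the linear rules, the multi-linear rules, and the rules with at most $k$ variables in each side atom. Any class defined by upper bounds on $p,q,r,w$ is hereditary, as is any union or intersection of hereditary classes.

**Linearization result.** A *type* describes a rule application together with some facts about its exported elements. A set of types is *sufficient* if it contains all types that arise in a certain chase (Definition 5.1). Our main technical statement reduces OWQA to finding such a set.

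**Theorem 3.3.** *Given $I$, anchored TGDs $\Sigma$, a CQ $Q$ and a sufficient set $\mathcal T$, we can decide whether $I,\Sigma\models Q$ in time $(2|\mathcal T|)^{\mathrm{poly}(n)}$. If the width is bounded by a constant, we can also decide it in nondeterministic time polynomial in $n$ and the total size of $\mathcal T$.*

**Proposition 3.4.** *A sufficient set can be computed in time $2^{\mathrm{poly}(n)}$ under each hypothesis of Result 1, and in polynomial time under the hypotheses of Result 3.*

*Proof of Results 1 and 3.* Compute $\mathcal T$ by Proposition 3.4. Apply the first bound of Theorem 3.3 for Result 1, and the second for Result 3. ∎

**Constants and unguarded bodies.** Results 1(a) and 3 settle the questions of [AB26] on constants and multi-headed rules, except for the NP bound with constants in heads. That extension fails unless NP = EXPTIME, already with one binary side relation (Corollary 9.2).

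Also, "anchored" cannot be weakened to "frontier-guarded" in Result 1. OWQA is 2EXPTIME-hard for rules of width one and bounded arity [RTBM14].

**Roadmap.** We first organize the chase into stages and into a tree (Section 4). We then describe linear rules as transitions between types (Section 5). Next we saturate the transitions and show that they reproduce the tree, which proves Theorem 3.3 (Section 6). Finally we count types, which proves Proposition 3.4 (Section 7).

## 4. A tree-like chase in stages

Until the end of Section 8, $\Sigma$ is anchored. We use the Skolem chase [Mar09]. A *term* is a constant of $D$ or a *null* $f_{\gamma,y}(\vec t)$. Here $y$ is an existential variable of $\gamma\in\Sigma$, and $\vec t$ is a tuple of terms, one for each exported variable of $\gamma$.

A *firing* is a pair $\nu=(\gamma,\vec t)$. The nulls $f_{\gamma,y}(\vec t)$ are *born at* $\nu$. We write:

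- $\mathrm{fr}(\nu)$ for the set of entries of $\vec t$;
- $\mathrm{Bag}(\nu)$ for $\mathrm{fr}(\nu)$ together with the nulls born at $\nu$;
- $H(\nu)$ for the head of $\gamma$, instantiated by $\vec t$ and these nulls.

We add a *root* $\varepsilon$, with $\mathrm{Bag}(\varepsilon)=D$ and $H(\varepsilon)=I$. Firings and the root are called *nodes*, and $H$ extends to sets of nodes by union. The terms of a fact are its arguments, not their subterms. All terms of $H(\nu)$ lie in $\mathrm{Bag}(\nu)\cup K$.

**Stages.** Let $\Phi_0=\{\varepsilon\}$, and write $C_i=H(\Phi_i)$. We obtain $\Phi_{i+1}$ from $\Phi_i$ in $\omega$ rounds. A round adds every new firing $(\gamma,\vec t)$ for which some assignment $h$ of the body variables, with $h(\vec x)=\vec t$, sends:

- the covering atoms to facts of nodes present before this round;
- the partial atoms into $C_i$.

We fix one such $h$ and call it the *witness* of the firing. The images of the body atoms are its *witness facts*.

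Let $\Phi=\bigcup_i\Phi_i$ and $C=\bigcup_i C_i$. Since bodies are finite, $C_i$ satisfies $\Sigma_0$ for every $i\ge1$, and $C$ satisfies $\Sigma$.

Fix a well-order $\prec$ on $\Phi$ that refines the order by stage and round. Each $\Phi_i$ is an initial segment. The *producer* of a fact $F\in C$ is the least node $\lambda$ with $F\in H(\lambda)$. The producers of the witness facts of $\nu$ precede $\nu$.

**Hosts.** Let $X$ be a finite set of terms. If $X\subseteq D$, its *host* is $\varepsilon$. Otherwise, a *host* of $X$ is a firing $\mu\in\Phi$ such that $X$ contains a null born at $\mu$ and $X\subseteq\mathrm{Bag}(\mu)\cup K$.

Such a $\mu$ must be the firing at which the most deeply nested nulls of $X$ are born. Hence a host, when it exists, is unique and is determined by the nulls of $X$.

**Lemma 4.1.** *For $\nu\in\Phi$, every subset of $\mathrm{Bag}(\nu)\cup K$ has a host $\mu\preceq\nu$. If $\nu\ne\varepsilon$, the host of $\mathrm{fr}(\nu)$ strictly precedes $\nu$.*

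*Proof.* We use induction along $\prec$. The claim is clear for the root. For a firing $\nu$, the witness sends a covering atom to a fact containing $\mathrm{fr}(\nu)$. Its producer $\lambda\prec\nu$ satisfies $\mathrm{fr}(\nu)\cup K\subseteq\mathrm{Bag}(\lambda)\cup K$. So the induction hypothesis applies to all subsets of $\mathrm{fr}(\nu)\cup K$. Any other subset of $\mathrm{Bag}(\nu)\cup K$ has host $\nu$. ∎

**The tree.** The *parent* of a firing of a linear rule is the producer of its witness fact. The parent of any other firing $\nu$ is the host of $\mathrm{fr}(\nu)$. In both cases the parent $\mu$ satisfies
$$\mu\prec\nu\qquad\text{and}\qquad \mathrm{fr}(\nu)\subseteq\mathrm{Bag}(\mu)\cup K.$$
This makes $\Phi$ a tree with root $\varepsilon$, a variant of the derivation trees of [RTBM14].

**Lemma 4.2.** *If a null $z$ born at $\mu$ belongs to $\mathrm{Bag}(\lambda)$, then $\lambda$ is $\mu$ or a descendant of $\mu$. Moreover, $z\in\mathrm{fr}(\kappa)$ for every $\kappa\neq\mu$ on the path from $\mu$ to $\lambda$.*

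*Proof.* If $\lambda\neq\mu$, then $z\in\mathrm{fr}(\lambda)$, so $z$ is in the bag of the parent of $\lambda$. Repeating this, we must meet $\mu$, because the bag of the root has no nulls. ∎

The next lemma turns parts of the chase into entailments.

**Lemma 4.3.** *Let $S$ be a set of facts and $\Lambda\subseteq\Phi$ a finite set of firings of rules in $\Sigma_0$. Suppose that every witness fact of a firing in $\Lambda$ is in $S$ or has its producer in $\Lambda$. Let $F\in S\cup H(\Lambda)$. If no null born in $\Lambda$ occurs in $S$ or in $F$, then $S,\Sigma_0\models F$.*

*Proof.* Let $M\supseteq S$ satisfy $\Sigma_0$. Start with the identity map on the terms not born in $\Lambda$, and treat the firings of $\Lambda$ in increasing order. When we reach $\lambda$, its witness facts are already mapped into $M$. So we can choose images for the nulls born at $\lambda$ that send $H(\lambda)$ into $M$. The final map fixes $F$ and sends it into $M$. ∎

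## 5. Types, transitions and unfoldings

We fix fresh symbols $u_1,\dots,u_n$, called *input names*.

**Definition 5.1.** A *type* is a triple $\tau=(\gamma,\vec s,J)$, where:

- $\gamma\in\Sigma$ is a rule, say with head $\eta(\vec x,\vec y)$;
- $\vec s$ is a tuple of input names and constants of $D$, of the same length as $\vec x$;
- $J$ is a set of atoms over the entries of $\vec s$ and $D$.

The set $N(\tau)$ of *names* of $\tau$ consists of the input names in $\vec s$ and the variables $\vec y$. Its *atoms* are $\mathrm{At}(\tau)=\eta(\vec s,\vec y)\cup J$. There is also a *root type* $\tau_0$, with no names and with $\mathrm{At}(\tau_0)=I$.

For a firing $\nu=(\gamma,\vec t)\in\Phi$ and $i\ge0$, let $J_i(\nu)$ be the set of facts of $C_i$ that:

1. contain a null;
2. have all their terms in $\mathrm{fr}(\nu)\cup D$;
3. are homomorphic images of a partial atom of $\Sigma$.

Let $\sigma_\nu$ fix $D$, rename the nulls of $\vec t$ as $u_1,u_2,\dots$ in order of first occurrence, and rename each $f_{\gamma,y}(\vec t)$ as $y$. Put
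$$\mathrm{tp}_i(\nu)=\bigl(\gamma,\ \sigma_\nu(\vec t),\ \sigma_\nu(J_i(\nu))\bigr).$$
For the root, $\sigma_\varepsilon$ is the identity and $\mathrm{tp}_i(\varepsilon)=\tau_0$. A set of types is *sufficient* if it contains $\mathrm{tp}_i(\nu)$ for all $i\ge 0$ and $\nu\in\Phi$.

**Transitions.** A *transition* $\tau\xrightarrow{\rho}\tau'$ consists of two types and an injection $\rho$ from the input names of $\tau'$ to $N(\tau)$. We let $\rho$ fix constants. A transition can be read as a linear TGD, with one relation for each type.

If $\nu$ has parent $\mu$, we write $e_i(\nu)$ for the transition from $\mathrm{tp}_i(\mu)$ to $\mathrm{tp}_i(\nu)$ given by $\rho=\sigma_\mu\circ\sigma_\nu^{-1}$.

**Unfoldings.** Consider a tree whose nodes are labelled by types. Suppose each edge carries a partial injection $\rho$ from the input names of the child to the names of the parent. The *instance* of this tree is built by taking a separate copy of $\mathrm{At}(\cdot)$ at each node, with constants shared, and identifying $u$ with $\rho(u)$ along each edge. The names at the root keep their identity, and CQs may use them as constants.

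For a set $E$ of transitions, the *unfolding* $U_E(\tau)$ is the instance of the tree of all finite $E$-paths starting at $\tau$.

**Lemma 5.2.** *Let $\Lambda$ be a set of proper descendants of $\mu$ whose parents all lie in $\Lambda\cup\{\mu\}$. If $e_i(\lambda)\in E$ for all $\lambda\in\Lambda$, then $\sigma_\mu$ extends to a homomorphism from $H(\Lambda\cup\{\mu\})$ to $U_E(\mathrm{tp}_i(\mu))$.*

*Proof.* The branch from $\mu$ to $\lambda\in\Lambda$ gives an $E$-path. Send each null $z$ born at $\lambda$ to the copy of $\sigma_\lambda(z)$ at that path. By induction along the branch, every null $z\in\mathrm{Bag}(\lambda)$ is sent to the copy of $\sigma_\lambda(z)$ there. So $H(\lambda)$ is sent into that copy of $\mathrm{At}(\mathrm{tp}_i(\lambda))$. ∎

**Soundness.** A transition $\tau\xrightarrow{\rho}\tau'$ is *valid* if, for every model $M$ of $I$ and $\Sigma$ and every homomorphism $g:\mathrm{At}(\tau)\to M$, the map $g\circ\rho$ extends to a homomorphism $\mathrm{At}(\tau')\to M$. The transition $\tau\to\tau_0$ is always valid.

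Let $\tau'=(\gamma,\vec s,J)$, where $\gamma$ has body $\beta(\vec x,\vec z)$. The transition $\tau\xrightarrow{\rho}\tau'$ is *enabled by* $E$ if
$$\rho(J)\subseteq U_E(\tau)\qquad\text{and}\qquad U_E(\tau)\models\exists\vec z\ \beta(\rho(\vec s),\vec z).$$
This condition is monotone in $E$.

**Lemma 5.3.** *Suppose all transitions of $E$ are valid. Then every transition enabled by $E$ is valid, and $U_E(\tau_0)\models Q$ implies $I,\Sigma\models Q$.*

*Proof.* Let $M$ be a model of $I$ and $\Sigma$. By induction on paths, every homomorphism $g:\mathrm{At}(\tau)\to M$ extends to $U_E(\tau)$. Taking $\tau=\tau_0$ gives the second claim.

For an enabled transition as above, the extension shows that $g\rho(J)\subseteq M$, and that the body of $\gamma$ has a match in $M$ exporting $g\rho(\vec s)$. Since $M$ satisfies $\gamma$, the existential variables have suitable images. ∎

**Evaluating queries on unfoldings.** We use the path-shortening idea of Johnson and Klug [JK84]. The *link* of a nonempty $E$-path $\tau\xrightarrow{\rho_1}\cdots\xrightarrow{\rho_\ell}\tau'$ is the triple $(\tau,\rho_1\circ\dots\circ\rho_\ell,\tau')$, where we compose partial maps. A *skeleton* for $E$ and $\tau$ is a finite labelled tree as above, with root label $\tau$, all of whose edges are links.

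**Lemma 5.4.** *A CQ with $m\geq 1$ atoms holds in $U_E(\tau)$ if and only if it holds in the instance of some skeleton for $E$ and $\tau$ with at most $2m$ nodes.*

*Proof.* Replacing each link by a path that realizes it maps the instance of a skeleton homomorphically to $U_E(\tau)$, fixing $N(\tau)$. This gives one direction.

Conversely, take a match in $U_E(\tau)$. For each atom, choose a tree node that contributes its image. Add the root and close under least common ancestors. The resulting set $Z$ has at most $2m$ nodes. Join each non-root node of $Z$ to its nearest proper ancestor in $Z$ by the link of the path between them.

Two names at nodes of $Z$ denote the same element of the unfolding exactly when they trace back to the same name at the least common ancestor of these nodes. That ancestor is in $Z$, so the skeleton makes the same identifications. Hence its instance contains the match. ∎

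Testing a link from $\tau$ is a reachability problem. The vertices are pairs $(\rho,\tau')$, and an edge composes $\rho$ with one more transition. If all types come from $\mathcal T$, there are at most $|\mathcal T|(n+1)^w$ vertices.

## 6. The saturation and its justification

Fix a sufficient set $\mathcal T$. The *saturation* $E$ is the least set of transitions between types of $\mathcal T$ that contains all transitions $\tau\to\tau_0$ and all transitions that it enables. It is obtained from the former by adding enabled transitions one at a time. By Lemma 5.3, all its transitions are valid.

We first check that a larger type loses no consequences.

**Lemma 6.1.** *Let $\tau=(\gamma,\vec s,J)$ and $\tau^+=(\gamma,\vec s,J^+)$ be in $\mathcal T$, with $J\subseteq J^+$. There is a homomorphism $U_E(\tau)\to U_E(\tau^+)$ fixing $N(\tau)$.*

*Proof.* Call $E'\subseteq E$ *good* if, for each $\tau\xrightarrow{\rho}\tau'$ in $E'$, the transition $\tau^+\xrightarrow{\rho}\tau'$ is in $E$. If $E'$ is good, changing the first transition of each path gives a homomorphism $U_{E'}(\tau)\to U_E(\tau^+)$ fixing $N(\tau)$. So if $E'$ enables $\tau\xrightarrow{\rho}\tau'$, then $E$ enables $\tau^+\xrightarrow{\rho}\tau'$, and hence contains it.

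Thus adding an enabled transition preserves goodness. The initial set is good, so $E$ is good. ∎

The following proposition is the core of the upper bounds.

**Proposition 6.2.** *For every $i\ge0$ and every firing $\nu\in\Phi_{i+1}$, we have $e_i(\nu)\in E$.*

*Proof.* We use induction on $i$. We first show that the relevant facts of the previous stage are available.

> $(*)$ Let $\mu\in\Phi$. Let $F\in C_i$ be an image of a partial atom, with all its terms in $\mathrm{Bag}(\mu)\cup D$. Then $\sigma_\mu(F)\in U_E(\mathrm{tp}_i(\mu))$.

There are three cases.

- *$F$ has no null.* There is a homomorphism $C_i\to U_E(\tau_0)$. This is trivial for $i=0$, and otherwise follows from the induction hypothesis and Lemma 5.2. So $F\in U_E(\tau_0)$. The transition $\mathrm{tp}_i(\mu)\to\tau_0$ then puts $F$ in $U_E(\mathrm{tp}_i(\mu))$.
- *$F$ has a null, but none born at $\mu$.* Then $F\in J_i(\mu)$, so $\sigma_\mu(F)\in\mathrm{At}(\mathrm{tp}_i(\mu))$.
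- *$F$ has a null born at $\mu$.* Then $i\ge1$. By Lemma 4.2, the producer of $F$ is $\mu$ or a descendant of $\mu$. The path to it lies in $\Phi_i$. The induction hypothesis and Lemma 5.2 give $\sigma_\mu(F)\in U_E(\mathrm{tp}_{i-1}(\mu))$. Since $J_{i-1}(\mu)\subseteq J_i(\mu)$, Lemma 6.1 concludes.

We now prove the statement for $i$ by an inner induction along $\prec$. Let $\nu\in\Phi_{i+1}$ have parent $\mu$ and witness $h$, and put $U=U_E(\mathrm{tp}_i(\mu))$. We show that $E$ enables $e_i(\nu)$.

By $(*)$, we have $\sigma_\mu(J_i(\nu))\subseteq U$. It remains to match the body. If the rule of $\nu$ is linear, its witness fact is in $H(\mu)$, so $\sigma_\mu\circ h$ is the required match.

Suppose the rule is non-linear, so that $\mu$ is the host of $\mathrm{fr}(\nu)$. Let $\Lambda$ be the set of proper descendants of $\mu$ that precede $\nu$. By the inner induction hypothesis and Lemma 5.2, $\sigma_\mu$ extends to a homomorphism $g:H(\Lambda\cup\{\mu\})\to U$. We check that $g\circ h$ sends each body atom $A$ into $U$.

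**Case 1: $A$ is covering.** The producer of $h(A)$ precedes $\nu$. It is also $\mu$ or a descendant of $\mu$. This is trivial if $\mu=\varepsilon$. Otherwise $h(A)$ contains $\mathrm{fr}(\nu)$, hence a null born at $\mu$, and Lemma 4.2 applies. So $h(A)\in H(\Lambda\cup\{\mu\})$.

**Case 2: $A$ is partial.** Then $h(A)\in C_i$. Since the rule is anchored, Case 1 shows that each term of $h(A)$ is in $\mathrm{Bag}(\mu)\cup D$ or is born in $\Lambda$. If some term is born in $\Lambda$, then the producer of $h(A)$, which precedes $\nu$, is in $\Lambda$ by Lemma 4.2. Otherwise $(*)$ applies. Either way, $g(h(A))\in U$. ∎

*Proof of Theorem 3.3.* We claim that $I,\Sigma\models Q$ if and only if $U_E(\tau_0)\models Q$. One direction is Lemma 5.3. For the other, an entailed query holds in $C$, hence in some $C_{i+1}$. This instance maps to $U_E(\tau_0)$ by Proposition 6.2 and Lemma 5.2.

There are at most $|\mathcal T|^2(n+1)^w$ transitions, and $w\le n$. To test whether one is enabled, we evaluate a rule body, and one single-atom query for each of the at most $2^{\mathrm{poly}(n)}$ atoms of $J$. By Lemma 5.4, each evaluation can be done by computing all links and trying all skeletons with at most $2n$ nodes, and all assignments into them. We evaluate $Q$ in the same way. The total time is $(2|\mathcal T|)^{\mathrm{poly}(n)}$.

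If $w$ is bounded, there are polynomially many transitions, and links can be tested in polynomial time. Starting from the transitions to $\tau_0$, guess a list of distinct transitions. For each, guess skeletons and matches showing that the earlier ones enable it. Finally, guess a skeleton and a match for $Q$. This certificate can be checked in polynomial time. It is sound by Lemma 5.3, and listing the saturation gives a certificate whenever $Q$ is entailed. ∎

## 7. Computing small sufficient sets

We now prove Proposition 3.4. There are at most $n(2n)^w$ choices for the first two components of a type, so our task is to limit the third.

### 7.1. Small partial atoms

Assume $p\le k$. There are at most $n$ partial atoms, and each has at most $(2n)^k$ images over the entries of $\vec s$ and $D$. Let $J$ range over all sets of such images. This gives a sufficient set in exponential time.

With Theorem 3.3, Result 1(a) is now proved. We use it for $\Sigma_0$ in Section 7.3.

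### 7.2. A fixed signature for partial atoms

Assume the hypotheses of Result 3. The set $J_i(\nu)$ is over $\mathcal S'$ and mentions at most $k$ nulls. We claim that it mentions at most $k^2$ constants.

If $\mathcal S'$ is unary, it mentions none, since each of its facts contains a null. If $K=\emptyset$, consider $F\in J_i(\nu)$. By Lemma 4.1, its set of terms has a host $\mu$, which is one of the at most $k$ firings where a null of $\mathrm{fr}(\nu)$ is born. The constants of $F$ lie in $\mathrm{fr}(\mu)$, which has size at most $k$. This proves the claim.

So we let $J$ range over the sets of $\mathcal S'$-atoms that use at most $k^2$ constants. There are polynomially many.

### 7.3. Large partial atoms

For Results 1(b) and 1(c), we compress the types. Fix a firing $\nu\in\Phi$ and $i\ge1$, and let $Y=\mathrm{fr}(\nu)\cup D$.

**Lemma 7.1.** *Under hypothesis (b) or (c) of Result 1, there is a set $S\subseteq C_i$ of size $\mathrm{poly}(n)$ such that, for every fact $F$ over $Y$ containing a null,*
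$$F\in C_i\iff S,\Sigma_0\models F.$$

*Proof.* The implication from right to left holds for every $S\subseteq C_i$, because $C_i$ satisfies $\Sigma_0$. We construct $S$ so that the converse holds. Let $B$ be the set of firings in $\Phi_i$ at which a null of $Y$ is born. Then $|B|\le n$.

**Case (b): $r\le k$.** Call two non-linear firings in $\Phi_i\setminus B$ *equivalent* if they use the same rule and a permutation of the terms fixing $Y$ pointwise maps one tuple to the other. There are at most $n(2n+k)^k$ classes. No null of $Y$ is born at these firings, so the heads of equivalent firings are also related by such a permutation.

Let $S$ consist of $I$, of $H(B)$, and of the head of one representative of each class.

Let $F\in C_i$ be over $Y$. Starting at its producer, go up the tree to the first node $\lambda$ that is the root, is in $B$, or is non-linear. Let $\Lambda$ be the set of nodes visited before $\lambda$. They are linear firings, so each has its witness fact produced by its parent.

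The nulls born in $\Lambda$ do not occur in $F$, since $\Lambda\cap B=\emptyset$. They do not occur in $H(\lambda)$, by Lemma 4.2. Thus Lemma 4.3 gives $H(\lambda),\Sigma_0\models F$.

Some permutation fixing $Y$ pointwise maps $H(\lambda)$ into $S$. It fixes $F$ and the constants of $\Sigma_0$. Hence $S,\Sigma_0\models F$.

**Case (c): $q\le2$ and $K=\emptyset$.** Let $S$ consist of:

- $H(B)$;
- the heads of all firings $\lambda\in\Phi_i$ of width at most $2$ with $\mathrm{fr}(\lambda)\subseteq Y$;
- the facts of $C_i$ of the form $R(z,\dots,z)$ with $z\in Y$.

This set has polynomial size.

Let $F\in C_i$ be over $Y$ and contain a null, and let $X$ be its set of terms. If $|X|=1$, then $F\in S$. So suppose $|X|\ge2$. By Lemma 4.1, $X$ has a host $\mu$, and $\mu\in B$. Call a firing of $\Phi_i$ *terminal* if it is $\mu$, or if it is a firing $\lambda$ of width $2$ with $\mathrm{fr}(\lambda)=X$. The heads of terminal firings are in $S$.

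Consider a fact of $C_i$ that contains $X$ and whose producer $\lambda$ is not terminal. Since $X$ contains a null, $\lambda\neq\varepsilon$. Since $K=\emptyset$, we have $X\subseteq\mathrm{Bag}(\lambda)$. No null of $X$ is born at $\lambda$, as otherwise $\lambda$ would be the host of $X$. Thus $X\subseteq\mathrm{fr}(\lambda)$.

As $\lambda$ is not terminal, it has width at least $3$, so its rule is in $\Sigma_0$. Consequently all its witness facts again contain $X$. Also, $\lambda$ is a proper descendant of $\mu$, by Lemma 4.2.

Now start from $F$, and repeatedly replace each fact with a non-terminal producer by the witness facts of that producer. The process branches finitely and descends along $\prec$, so it is finite. Let $\Lambda$ be the set of non-terminal producers met, and $S'\subseteq S$ the set of facts left at the end.

Every null of $S'$ or $F$ lies in $\mathrm{Bag}(\mu)$ or is born at a terminal firing. So none is born in $\Lambda$, and Lemma 4.3 gives $S',\Sigma_0\models F$. ∎

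To compute a sufficient set, enumerate all pairs $(\gamma,\vec s)$ and all sets $S$ of atoms within the size bound of Lemma 7.1. The atoms of $S$ range over the entries of $\vec s$, the set $D$, and a pool of polynomially many further symbols. There are $2^{\mathrm{poly}(n)}$ choices.

For each choice, consider the atoms over the entries of $\vec s$ and $D$ that contain an input name and are images of a partial atom. Let $J$ consist of those entailed by $S$ and $\Sigma_0$. Computing $J$ takes exponentially many calls to Result 1(a). Output $(\gamma,\vec s,J)$.

Finally, add $\tau_0$ and all types with $J=\emptyset$, which account for $i=0$. By Lemma 7.1 the resulting set is sufficient. This completes the proof of Proposition 3.4. ∎

## 8. Saturating in polynomial space

Without partial atoms, a type has polynomial size, but there are still too many types to store. We recompute transitions on demand, and bound the depth of the recursion by the width of the non-linear rules.

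*Proof of Result 2.* All sets $J_i(\nu)$ are empty, so we write $\mathrm{tp}(\nu)$ and $e(\nu)$ without an index. We use $\tau_0$ and the types with $J=\emptyset$. Call a transition into a non-root type *linear* or *non-linear* according to the rule of its target. Since $r\le k$, each type is the source of only polynomially many non-linear transitions.

Let $E_0$ be the set of linear transitions enabled by $\emptyset$. For $0\le j\le k$, let $G_j(\tau)$ be the least set $G$ that contains every non-linear transition with source $\tau$ enabled by $E_j\cup G$. Put
$$E_{j+1}=E_j\cup\bigcup_\tau G_j(\tau).$$
All these transitions are valid by Lemma 5.3. Every linear firing $\nu$ has $e(\nu)\in E_0$, by the choice of its parent.

**Claim.** *Let $\nu\in\Phi$ be a non-linear firing with parent $\mu$. If $\mathrm{fr}(\nu)$ contains at least $k-j$ nulls, then $e(\nu)\in G_j(\mathrm{tp}(\mu))$.*

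We use induction on $j$, and then along $\prec$. Let $X$ be the set of nulls of $\mathrm{fr}(\nu)$, and let $\lambda\prec\nu$ be the producer of a witness fact of $\nu$. This fact contains $X$. As $\mu$ is the host of $\mathrm{fr}(\nu)$, the node $\lambda$ is $\mu$ or a descendant of $\mu$.

Each null of $X$ is born at $\mu$ or at an ancestor of $\mu$. By Lemma 4.2, every $\kappa\ne\mu$ on the path from $\mu$ to $\lambda$ therefore has $X\subseteq\mathrm{fr}(\kappa)$. There are three possibilities for $\kappa$.

- It is linear. Then $e(\kappa)\in E_0$.
- It is non-linear and $\mathrm{fr}(\kappa)$ has more than $|X|$ nulls. Then $j\ge1$, since $r\le k$, and $e(\kappa)\in E_j$ by the induction on $j$.
- It is non-linear and the nulls of $\mathrm{fr}(\kappa)$ are exactly $X$. Hosts are determined by nulls, so the parent of $\kappa$ is $\mu$. Since $\kappa\prec\nu$, the inner induction gives $e(\kappa)\in G_j(\mathrm{tp}(\mu))$.

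Apply Lemma 5.2 to the union of these paths, over all witness facts. It shows that $E_j\cup G_j(\mathrm{tp}(\mu))$ enables $e(\nu)$, which proves the claim.

Taking $j=k$, we see that $E_{k+1}$ contains every $e(\nu)$. By Lemmas 5.2 and 5.3, $Q$ is entailed if and only if it holds in $U_{E_{k+1}}(\tau_0)$.

It remains to bound the space. Suppose membership in a set $E'$ of transitions can be tested in polynomial space. Then links can be tested in polynomial space, by Savitch's theorem. By Lemma 5.4, so can the truth of a CQ in $U_{E'}(\tau)$.

Membership in $E_0$ is decidable in polynomial time. Given a polynomial-space test for $E_j$, we compute $G_j(\tau)$ by fixpoint iteration, storing its polynomially many elements. This gives a polynomial-space test for $E_{j+1}$. There are only $k+1$ such levels, so the whole algorithm uses polynomial space. ∎

## 9. Lower bounds and the classification

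Let $\mathcal C$ be hereditary. Three families of rules cause all the hardness beyond PSPACE. With $|\vec x|=m$, they are
$$
\begin{aligned}
\mathsf{Test}_m:&\quad G(\vec x,u)\wedge S(\vec x)\to V(u),\\
\mathsf{Gate}_m:&\quad G(u,\vec x)\wedge V(u)\to S(\vec x),\\
\mathsf{Meet}_m:&\quad A(\vec x)\wedge B(\vec x)\to S(\vec x).
\end{aligned}
$$
In each family, every rule is a minor of the next. Definition 3.2 gives the following facts.

- **(M1)** *If $p\ge m$, then $\mathsf{Test}_m\in\mathcal C$.* In a suitable rule, keep the guard, a partial atom, $m$ variables of that atom, and an exported variable that it misses.
- **(M2)** *If $w=\infty$, then $\mathcal C$ contains all single-headed constant-free linear rules.* Keep a guard and enough exported variables.
- **(M3)** *If $r=\infty$, then $\mathcal C$ contains all $\mathsf{Meet}_m$ or all $\mathsf{Gate}_m$.* In a non-linear rule of width at least $2m$, an atom other than the chosen guard either contains $m$ exported variables or misses $m$ of them. In the second case, take any variable of that atom as $u$.

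**Machines.** Alternating polynomial space is EXPTIME, and alternating exponential space is 2EXPTIME [CKS81]. We use machines with a cyclic tape longer than the space they need. A configuration is a word over an alphabet $\Delta$ consisting of tape symbols and pairs (state, tape symbol).

Every configuration has two successors. Letter $j$ of successor $d\in\{1,2\}$ is $f_d(a,b,c)$, where $a,b,c$ are the current letters at $j-1,j,j+1$. The *winning* configurations form the least set that contains the accepting ones, the existential ones with a winning successor, and the universal ones with two winning successors.

### 9.1. EXPTIME-hardness

The first reduction is the usual simulation with unary relations, as in [CGK13]. We give it in order to check the shapes of its rules.

**Lemma 9.1.** *If $\mathsf{Test}_1\in\mathcal C$, then OWQA for $\mathcal C$ is EXPTIME-hard.*

*Proof.* We can express $A(u)\wedge B(u)\to V(u)$ by $A(u)\to G(u,u)$ and $G(x,u)\wedge B(x)\to V(u)$, with $G$ fresh. So we may use conjunctions of unary atoms on one variable. All other rules below are minors of $\mathsf{Test}_1$.

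Take an alternating polynomial-space machine and an input word. The instance contains $\mathit{Start}(0)$, $\mathit{Conf}(0)$, and $S_{j,a}(0)$ whenever the initial configuration has letter $a$ at position $j$. The following rules generate the computation tree:
$$
\begin{gathered}
\mathit{Conf}(u)\to\exists u'\,\mathit{Succ}_d(u,u'),\qquad \mathit{Succ}_d(u,u')\to\mathit{Conf}(u'),\\
S_{j-1,a}(u)\wedge S_{j,b}(u)\wedge S_{j+1,c}(u)\to V_{j,abc}(u),\\
\mathit{Succ}_d(u,u')\wedge V_{j,abc}(u)\to S_{j,f_d(a,b,c)}(u'),\qquad S_{j,(s,a)}(u)\to\mathit{St}_s(u).
\end{gathered}
$$
The following *acceptance rules* evaluate it:
$$
\begin{aligned}
\mathit{Succ}_d(u,u')\wedge\mathit{Win}(u')&\to\mathit{Win}_d(u),\\
\mathit{St}_s(u)&\to\mathit{Win}(u)&&(s\text{ accepting}),\\
\mathit{St}_s(u)\wedge\mathit{Win}_d(u)&\to\mathit{Win}(u)&&(s\text{ existential}),\\
\mathit{St}_s(u)\wedge\mathit{Win}_1(u)\wedge\mathit{Win}_2(u)&\to\mathit{Win}(u)&&(s\text{ universal}).
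\end{aligned}
$$
By induction on depth, each element of the chase carries exactly the letters of its configuration. The acceptance rules then derive $\mathit{Win}$ exactly at the winning configurations. So $\exists u\,(\mathit{Start}(u)\wedge\mathit{Win}(u))$ is entailed if and only if the machine accepts. ∎

**Corollary 9.2.** *If constants are allowed in heads, OWQA is EXPTIME-hard for single-headed GTGDs of width $1$ whose side signature is one binary relation.*

*Proof.* All side atoms in this reduction are unary. Replace every unary atom $A(u)$ by $B(u,c_A)$, where $B$ is one fresh relation and the $c_A$ are distinct fresh constants. ∎

**Lemma 9.3.** *If $\mathcal C$ contains all $\mathsf{Meet}_m$, then OWQA for $\mathcal C$ is EXPTIME-hard.*

*Proof.* Linear rules are available by (M2). Take an alternating polynomial-space machine that erases its tape and resets its head before accepting. It can then reach only one accepting configuration, $\vec c_{\rm acc}$.

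Use the letters as domain elements, and let $\vec\Delta$ list them. The instance consists of $W(\vec c_{\rm acc},\vec\Delta)$ and $\mathit{Start}(\vec c_{\rm init},\vec\Delta)$. Let $\vec z=(z_a)_{a\in\Delta}$ be variables.

Suppose move $d$ rewrites three consecutive letters $abc$, with the state in $b$, to $a'b'c'$. For each placement of these three cells on the tape, add the linear rule
$$W(\dots,z_{a'},z_{b'},z_{c'},\dots,\vec z)\to W_d(\dots,z_a,z_b,z_c,\dots,\vec z),$$
where the other cells hold distinct variables that are copied unchanged. If the state is existential, also add this rule with $W$ in place of $W_d$. Finally, add
$$W_1(\vec x,\vec z)\wedge W_2(\vec x,\vec z)\to W(\vec x,\vec z).$$

By induction, $W(\vec c,\vec\Delta)$ is derived only for winning configurations $\vec c$, and it is derived for all reachable winning ones. So $\exists\vec v\,(\mathit{Start}(\vec v)\wedge W(\vec v))$ is entailed if and only if the machine accepts. ∎

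### 9.2. 2EXPTIME-hardness

We represent a configuration by two elements, which also serve as the bits of its tape addresses. This device goes back to Grädel's lower bound for the guarded fragment [Grä99]. Our task is to copy an exponentially long tape using only the available shapes. We do so by creating one auxiliary null per cell, and passing the contents of the cell through unary facts on that null.

**Lemma 9.4.** *If $p=r=\infty$ and $q\ge3$, then OWQA for $\mathcal C$ is 2EXPTIME-hard.*

*Proof.* By (M1) and (M2), we have all $\mathsf{Test}_m$ and all linear rules. We also have the unary conjunctions and acceptance rules of Lemma 9.1. Take an alternating machine with a tape of length $2^m$, where $m$ is polynomial in the length of the input word.

**Counters.** For distinct $x,y$ and $j$ modulo $2^m$, the *block* $[j]_{x,y}$ is the $m$-bit expansion of $j$, written with $x$ for $0$ and $y$ for $1$, followed by $x,y$.

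Linear rules can copy a fact to another relation while incrementing one block. For $0\le t<m$, they replace $(\vec z,x,y^t,x,y)$ by $(\vec z,y,x^t,x,y)$, where $|\vec z|=m-t-1$. They also replace $(y^m,x,y)$ by $(x^m,x,y)$. With intermediate relations, several blocks can be advanced in turn. So polynomially many linear rules can generate a family of facts indexed by $j$ from its member for $j=0$.

**The computation tree.** The instance is $\{\mathit{Start}(0),\mathit{Init}(0,1),\mathit{Conf}(0,1)\}$. We use the rules
$$
\begin{gathered}
\mathit{Conf}(x,y)\to\exists x'y'\,\mathit{Next}_d(x,y,x',y'),\\
\mathit{Next}_d(x,y,x',y')\to\mathit{Conf}(x',y'),\qquad
\mathit{Next}_d(x,y,x',y')\to\mathit{Succ}_d(x,x').
\end{gathered}
$$
The fact $S_a([j]_{x,y})$ will mean that configuration $(x,y)$ has letter $a$ at position $j$. We add the rules $S_{(s,a)}(\vec z,x,y)\to\mathit{St}_s(x)$ and the acceptance rules, and we use the query of Lemma 9.1.

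From $\mathit{Init}(x,y)$, a counter generates $\mathit{Addr}([j]_{x,y})$ for all $j$. Linear rules from $\mathit{Addr}$ to the $S_a$ then write the initial tape. Each cell of the input word needs one rule. The remaining addresses are a union of at most $m+1$ sets defined by a prefix, and each such set needs one rule.

**Reading the tape.** From $\mathit{Next}_d(x,y,x',y')$, a counter generates, for every $j$, the fact
$$\mathit{Cell}_d\bigl([j-1]_{x,y},[j]_{x,y},[j+1]_{x,y},[j]_{x',y'}\bigr).$$
We give each such fact its own null by the rule
$$\mathit{Cell}_d(\vec v_1,\vec v_2,\vec v_3,\vec v)\to\exists u\,\mathit{Cell}'_d(\vec v_1,\vec v_2,\vec v_3,\vec v,u).$$
Linear rules project the new fact to $\mathit{In}_e(\vec v_e,u)$ for $e=1,2,3$, and to $\mathit{Out}_d(u,\vec v)$. Using $\mathsf{Test}_{m+2}$ and unary conjunctions, we add
$$
\begin{gathered}
\mathit{In}_e(\vec v,u)\wedge S_a(\vec v)\to L_{e,a}(u),\\
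L_{1,a}(u)\wedge L_{2,b}(u)\wedge L_{3,c}(u)\to V_{abc}(u).
\end{gathered}
$$

**Writing the tape.** The last rules we need are
$$\mathit{Out}_d(u,\vec v)\wedge V_{abc}(u)\to S_{f_d(a,b,c)}(\vec v).\tag{1}$$

We first check correctness with these rules. In the chase, the $\mathit{Conf}$ pairs form a full binary tree. Each pair has two distinct elements, and distinct pairs are disjoint. Each auxiliary null $u$ belongs to exactly one $\mathit{Cell}'_d$ fact. So $V_{abc}(u)$ holds exactly when the three source cells of that fact carry $a,b,c$. By induction on depth, the $S_a$ describe exactly the intended configurations. Hence the query is entailed if and only if the machine accepts.

If $\mathcal C$ contains all the $\mathsf{Gate}$ rules, it contains (1), and we are done. Otherwise it contains all the $\mathsf{Meet}$ rules, by (M3). We then replace (1) by the following rules, where $|\vec z|=m$:
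$$\mathit{Out}_d(u,\vec z,x,y)\to G(u,x,y),$$
$$G(u,x,y)\wedge V_{abc}(u)\to T_{abc}(u,x,y),\tag{2}$$
$$\mathit{Out}_d(u,\vec v)\wedge\mathit{All}_{abc}(u,\vec v)\to S_{f_d(a,b,c)}(\vec v).$$
We also add a counter that generates $\mathit{All}_{abc}(u,[j]_{x,y})$ for all $j$ from $T_{abc}(u,x,y)$. Together these rules derive the same $S_a$-facts as (1). The last displayed rule is a minor of $\mathsf{Meet}_{m+3}$.

**Expressing (2).** This is where we use $q\ge3$. Take a rule of $\mathcal C$ of width at least $3$ with a partial atom $A$. Choose three exported variables, at least one of which is outside $A$.

- *None of them is in $A$.* Then $\mathsf{Gate}_3\in\mathcal C$. Copy $G(u,x,y)$ to $G'(u,u,x,y)$, and use $G'(v,u,x,y)\wedge V_{abc}(v)\to T_{abc}(u,x,y)$.
- *Exactly one is in $A$.* Then (2) is itself a minor of the rule.
- *Exactly two are in $A$.* Project $G(u,x,y)$ to $G'(u,x)$, and use the two minors
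$$G'(u,x)\wedge V_{abc}(u)\to P_{abc}(u,x),\qquad G(u,x,y)\wedge P_{abc}(u,x)\to T_{abc}(u,x,y).$$

In every case, the reduction runs in polynomial time and uses only rules of $\mathcal C$. ∎

### 9.3. Putting the bounds together

*Proof of Result 4.* The rules are constant-free and arities are positive. So $p=0$ means that there are no partial atoms.

If $p=0$ and $w<\infty$, Result 3 applies with $\mathcal S'=\emptyset$. NP-hardness holds already for $\Sigma=\emptyset$, where the problem is CQ evaluation.

If $p=0$, $r<\infty$ and $w=\infty$, Result 2 applies. Hardness follows from (M2), since OWQA is PSPACE-hard for inclusion dependencies [JK84], which are single-headed constant-free linear rules.

If $p=r=\infty$ and $q\ge3$, hardness is Lemma 9.4. Membership in 2EXPTIME holds for all GTGDs [CGK13].

In every remaining case we have $p<\infty$, $r<\infty$ or $q\le2$, so Result 1 applies. If $p>0$, hardness follows from (M1) and Lemma 9.1. If $p=0$, then $r=\infty$. The $\mathsf{Gate}$ rules have a partial atom, so (M3) gives all the $\mathsf{Meet}$ rules, and Lemma 9.3 applies. ∎

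## 10. Conclusion

We have shown that the restrictions of [AB26] are needed only for atoms that miss an exported variable. The same distinction gives a PSPACE class beyond the linear TGDs and two further EXPTIME classes. It also determines the complexity of every hereditary class of GTGDs.

Two questions remain open. The first is to classify the hereditary classes of frontier-guarded TGDs, of which our upper bounds cover only the anchored part. The second is to combine conditions on shapes with conditions on relation names, such as stratification. Result 3 shows that conditions of the latter kind can lower the complexity further.
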